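\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\zd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}_h}

\begin{document}
\title{Maximum-principle preserving and energy stable schemes of any order on arbitrary time meshes for time-fractional Allen-Cahn equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every integer $q\ge2$, we construct a time-stepping scheme of order $q$ for the time-fractional Allen-Cahn equation that is uniquely solvable, preserves the maximum principle, and satisfies both the original energy law and the variational energy dissipation law. No condition is placed on the step sizes, the step ratios or the spatial mesh. The schemes integrate the linear part exactly and replace the nonlinear term by a bounded polynomial in time that obeys an exact chain rule. We prove maximum-norm error estimates on arbitrary time meshes. For grading parameter $\gamma$ and regularity parameter $\sigma$, the temporal order is at least $\min\{\gamma(\sigma+\alpha),q\}$, compared with $\min\{\gamma\sigma,2\}$ for the Alikhanov scheme of Liao, Tang and Zhou. We also show that the coupling of time and space steps in their maximum principle is necessary for their scheme. To our knowledge, unconditional preservation of the maximum principle was previously known for this equation only below second order.

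\medskip
\noindent\textsc{Keywords:} Time-fractional Allen-Cahn equation; Mittag--Leffler integrator; discrete maximum principle; discrete energy law; arbitrary time meshes

\medskip
\noindent\textbf{AMS subject classifications.} 35R11, 65M06, 65M12, 65M15
\end{abstract}

\section{Introduction}
This paper concerns the time-fractional Allen-Cahn equation
\begin{align}
\partial_t^\alpha u&=\varepsilon^2\Delta u-f(u),\quad \mathbf{x}\in\Omega,\quad 0<t\le T,\label{eq:pde}\\
u(\mathbf{x},0)&=u_0(\mathbf{x}),\quad \mathbf{x}\in\bar\Omega,\label{eq:ic}
\end{align}
on the periodic square $\Omega=(0,L)^2$, with $\varepsilon>0$, $0<\alpha<1$ and $f(u)=u^3-u$. The Caputo derivative and the Riemann-Liouville integral are
\[
\partial_t^\alpha v:=\cI^{1-\alpha}v',\qquad
(\cI^\beta v)(t):=\int_0^t\omega_\beta(t-s)v(s)\zd s,\qquad
\omega_\beta(t):=t^{\beta-1}/\Gamma(\beta).
\]
An equation $\partial_t^\alpha y=v$ is always understood in the integrated form $y=y(0)+\cI^\alpha v$.

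Solutions of \eqref{eq:pde}--\eqref{eq:ic} satisfy the energy law \cite{TYZ}
\begin{equation}\label{eq:law}
E(t)\le E(0),\qquad E(t):=\int_\Omega\Big[\frac{\varepsilon^2}{2}|\nabla u|^2+F(u)\Big]\zd\mathbf{x},\qquad F(u):=\frac14(1-u^2)^2,
\end{equation}
and the stronger variational dissipation law \cite{LTZ21}
\begin{equation}\label{eq:varlaw}
\frac{\mathrm d}{\mathrm dt}\Big(E+\frac12\cI^\alpha\|\partial_t^\alpha u\|_{L^2}^2\Big)
+\frac12\omega_\alpha(t)\|\partial_t^\alpha u\|_{L^2}^2\le0 .
\end{equation}
They also obey the maximum principle \cite{TYZ,DYZ}
\begin{equation}\label{eq:mp}
|u_0|\le1\quad\Longrightarrow\quad|u|\le1 .
\end{equation}
Since solutions are singular at $t=0$ and evolve on several time scales, one wants discrete versions of these properties on nonuniform time meshes.

Our starting point is the work of Liao, Tang and Zhou \cite{LTZ20}. They proved that a scheme based on the Alikhanov formula \cite{Ali} preserves \eqref{eq:mp} and has maximum-norm error $O(\tau^{\min\{\gamma\sigma,2\}}+h^2)$. Here $\tau$ is the largest time step, $h$ is the spatial step, and $\gamma,\sigma$ are the grading and regularity parameters of Section~\ref{sec:grids}. With $\theta=\alpha/2$, their maximum principle assumes
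\begin{equation}\label{eq:LTZ}
\frac{\tau_{k+1}}{\tau_k}\ge\frac47,\qquad
\tau^\alpha\le\omega_{2-\alpha}(1-\theta)\min\Big\{\frac{\theta}{2(1-\theta)},\frac{h^2}{4\varepsilon^2}\Big\}.
\end{equation}
Energy stability was left open there. The later results closest to ours fall into two groups.
\begin{itemize}
\item \emph{Second order, with mesh restrictions.} Liao, Zhu and Sun \cite{LZS} proved an energy dissipation law for the Alikhanov discretization under a lower bound on the step ratios. Linear Alikhanov-type schemes were given by Zhang and Fu \cite{ZF} and by Zhang, Zhang and Fu \cite{ZZF}. Their maximum principles remain conditional. In particular, \cite{ZZF} assumes $\tau_{k+1}/\tau_k\ge4/7$ and $\tau^\alpha\le Ch^2/\varepsilon^2$, and obtains the order $\min\{\gamma\alpha,2\}$ with a constant that stays bounded as $\alpha\to1$.
\item \emph{Unconditional, below second order.} The L1 schemes of Hou, Qiao and Tang \cite{HQT} preserve \eqref{eq:varlaw} and \eqref{eq:mp} on general meshes and reach the order $\min\{1+\alpha,2-\alpha\}$. The L1 scheme in \cite{ZF}, of order $2-\alpha$, unconditionally preserves \eqref{eq:mp} and a bound on a modified energy.
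\end{itemize}
For the classical equation ($\alpha=1$), bound preserving schemes of any order are known \cite{LYZ,QWZZ,QZZ}. Those of \cite{QWZZ} also dissipate the original energy, under a step-size condition.

In this work we remove the mesh restrictions and the limit on the order together. For each $q\ge2$ we give a uniquely solvable scheme that satisfies discrete forms of \eqref{eq:law}, \eqref{eq:varlaw} and \eqref{eq:mp} on \emph{every} time mesh and for \emph{every} $h$ (Lemma~\ref{lem:solv} and Theorems~\ref{thm:mp}--\ref{thm:energy}). Its maximum-norm error is estimated on every mesh, and on graded meshes it is
\[
O\big(\tau^{\min\{\gamma(\sigma+\alpha),\,q\}}+h^2\big)
\]
(Theorem~\ref{thm:conv}). The regularity we need is proved, with $\sigma=\alpha$, for $C^4$ initial data. Second order then requires $\gamma\ge1/\alpha$ in place of $\gamma\ge2/\alpha$. A change of scheme is unavoidable, because Proposition~\ref{prop:cfl} shows that the scheme of \cite{LTZ20} can violate the maximum principle when $\tau^\alpha\varepsilon^2/h^2$ is large. The price is that our schemes are implicit and use Mittag--Leffler functions of the discrete Laplacian.

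Several ingredients are borrowed. Stabilized exponential integration as a route to the maximum principle is developed in \cite{DJLQ}, and exponential integrators for fractional equations appear in \cite{GP,LM}. Discrete chain rules come from the averaged vector field method and its high-order and exponential versions \cite{MQR,Hai,LW}. Scaling a polynomial into a prescribed range is the limiter of \cite{ZS}, which was applied to the nonlinear term in \cite{QWZZ}. Such a scaling generally destroys the chain rule. The main new step here is a polynomial approximation of the nonlinear term that keeps the bound, the exact chain rule, Lipschitz stability and the full order at once (Lemmas~\ref{lem:G2} and~\ref{lem:Gq}).

Section 2 collects the tools. Section 3 defines the schemes and proves the maximum principle and the energy laws. Section 4 contains the error analysis, Section 5 describes the implementation, and Section 6 concludes.

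\section{Preliminaries}
\subsection{Arbitrary time grids}\label{sec:grids}
Let $0=t_0<t_1<\dots<t_N=T$ be any mesh, and put $I_k:=[t_{k-1},t_k]$, $\tau_k:=t_k-t_{k-1}$ and $\tau:=\max_k\tau_k$. The next two conditions are used only where they are named, and only for convergence rates.
\begin{itemize}
\item[\textbf{G1}.] For some $\gamma\ge1$, $\tau_k\le C_1\tau t_k^{1-1/\gamma}$ for $1\le k\le N$.
\item[\textbf{G2}.] $t_k\le C_2t_{k-1}$ for $2\le k\le N$.
\end{itemize}
Together they form condition M2 of \cite{LTZ20}, and both hold for $t_k=T(k/N)^\gamma$.

In the error analysis, $u$ is a continuous solution with $|u|\le1$ such that, for some $\sigma\in(0,1]$,
\begin{equation}\label{eq:reg}
\|u(t)\|_{W^{4,\infty}(\Omega)}\le C_u,\qquad
\|\partial_t^iu(t)\|_{L^\infty(\Omega)}\le C_ut^{\sigma-i},\quad 1\le i\le q,\quad 0<t\le T.
\end{equation}
For $q=2$ this is weaker than the hypothesis of \cite{LTZ20}, which involves three time derivatives in $W^{2,\infty}(\Omega)$. Generic constants $C$ never depend on $h$, and depend on the time mesh only through $\gamma,C_1,C_2$ when these are in use. Constants $C_q$ depend only on $q$. We write $z_+:=\max\{z,0\}$.

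\subsection{Mittag--Leffler operators}
Let $h=L/M$, and let $\VV$ be the space of periodic functions on the grid $\{(ih,jh)\}$. It carries the maximum norm $\|\cdot\|_\infty$ and the inner product $\langle v,w\rangle:=h^2\sum_{i,j=1}^Mv_{ij}w_{ij}$, with norm $\|\cdot\|$. Let $D_h$ be the five-point Laplacian and set
\[
\cL_h:=2I-\varepsilon^2D_h .
\]
The matrix $D_h$ is symmetric and negative semi-definite, with nonnegative off-diagonal entries and zero row sums. Hence $\ee^{s\varepsilon^2D_h}$ is nonnegative with unit row sums, and $\|\ee^{-s\cL_h}\|_\infty=\ee^{-2s}$ for $s\ge0$. With $E_{\alpha,\beta}(z):=\sum_{k\ge0}z^k/\Gamma(\alpha k+\beta)$, define
\begin{gather*}
S(t):=E_{\alpha,1}(-t^\alpha\cL_h),\qquad K(t):=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha\cL_h),\\
\Phi_j(t):=(\cI^{j+1}K)(t)=t^{\alpha+j}E_{\alpha,\alpha+j+1}(-t^\alpha\cL_h),\quad j\ge0.
\end{gather*}
The series give $S=I-\cL_h\Phi_0$. For a bounded measurable source $p$, the problem $\partial_t^\alpha y+\cL_hy=p$, $y(0)=y^0$, has the unique continuous solution \cite{KST}
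\begin{equation}\label{eq:duhamel}
y(t)=S(t)y^0+\int_0^tK(t-s)p(s)\zd s .
\end{equation}
Suppose that $p$ is a polynomial of degree less than $q$ on each step. Let $J_j^k$ be the jump of $p^{(j)}$ at $t_k$, with $p=0$ for $t<0$. Then \eqref{eq:duhamel} becomes
\begin{equation}\label{eq:jumps}
y(t)=y^0-\Phi_0(t)\cL_hy^0+\sum_{k:\,t_k<t}\ \sum_{j=0}^{q-1}\Phi_j(t-t_k)J_j^k ,
\end{equation}
so in this case $y$ is absolutely continuous.

\begin{lemma}\label{lem:linear}
We have $\|K(t)\|_\infty\le\omega_\alpha(t)$ and
\begin{equation}\label{eq:kappa}
\int_0^t\|K(s)\|_\infty\zd s\le\kappa(t):=\frac{1-E_{\alpha,1}(-2t^\alpha)}{2}\le\min\Big\{\frac12,\ \omega_{1+\alpha}(t)\Big\}.
\end{equation}
If $\|y^0\|_\infty\le1$ and $\|p(s)\|_\infty\le2$ for $0<s<t$, then \eqref{eq:duhamel} satisfies $\|y(t)\|_\infty\le1$.
\end{lemma}
\begin{proof}
By Pollard's theorem \cite{Pol}, there is a probability measure $\pi_\alpha$ on $(0,\infty)$ such that $E_{\alpha,1}(-z)=\int\ee^{-rz}\zd\pi_\alpha(r)$ for $z\ge0$. Since $E_{\alpha,\alpha}=\alpha E_{\alpha,1}'$, we obtain
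\begin{equation}\label{eq:subord}
S(t)=\int\ee^{-rt^\alpha\cL_h}\zd\pi_\alpha(r),\qquad
K(t)=\alpha t^{\alpha-1}\int r\,\ee^{-rt^\alpha\cL_h}\zd\pi_\alpha(r),
\end{equation}
and $\alpha\int r\zd\pi_\alpha(r)=1/\Gamma(\alpha)$. Taking norms gives
\[
\|S(t)\|_\infty\le1-2\kappa(t),\qquad
\|K(t)\|_\infty\le t^{\alpha-1}E_{\alpha,\alpha}(-2t^\alpha)=\kappa'(t)\le\omega_\alpha(t).
\]
This proves \eqref{eq:kappa}, and $\|y(t)\|_\infty\le1-2\kappa(t)+2\kappa(t)=1$.
\end{proof}

\subsection{A discrete fractional Gr\"onwall lemma}
For a nonnegative sequence $\phi=(\phi^j)$, let
\[
(\cT\phi)^k:=\max_{t\in I_k}\sum_{j=1}^k\phi^j\int_{t_{j-1}}^{\min\{t,t_j\}}\omega_\alpha(t-s)\zd s .
\]
The map $\cT$ is monotone, subadditive and positively homogeneous. The next lemma plays the role that the inequality of \cite{LMZ} plays in \cite{LTZ20}, but involves no step ratios.

\begin{lemma}\label{lem:gronwall}
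Let $\Lambda>0$ and $\mu:=(6\Lambda)^{1/\alpha}$. Put $\chi_j:=1$ if $\mu\tau_j\le1$, and $\chi_j:=0$ otherwise. Let $0\le\nu<1$, and assume \textbf{\emph{G2}} if $\nu>\alpha$. Suppose that $\xi,\eta\ge0$ and
\[
0\le v^k\le(\cT\phi)^k\quad(1\le k\le n),\qquad\text{where }\phi^j:=\Lambda\chi_jv^j+\xi t_j^{-\nu}+\eta .
\]
Then $v^n\le C(\xi t_n^{\alpha-\nu}+\eta)$, where $C$ depends only on $\alpha,\nu,\Lambda,T$ and, if $\nu>\alpha$, on $C_2$. For $\nu\le\alpha$ we have more precisely
\begin{equation}\label{eq:gronwall}
v^n\le2\ee^{\mu t_n}\big(B_\nu\xi t_n^{\alpha-\nu}+\omega_{1+\alpha}(t_n)\eta\big),\qquad
B_\nu:=\frac{\Gamma(1-\nu)}{\Gamma(1+\alpha-\nu)} .
\end{equation}
\end{lemma}
\begin{proof}
We have $t_j^{-\nu}\le s^{-\nu}$ on $I_j$ and $\int_0^t\omega_\alpha(t-s)s^{-\nu}\zd s=B_\nu t^{\alpha-\nu}$. Therefore
\begin{equation}\label{eq:Tpower}
\big(\cT(t_j^{-\nu})\big)^k\le C_*t_k^{\alpha-\nu},
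\end{equation}
with $C_*=B_\nu$ if $\nu\le\alpha$. If $\nu>\alpha$, we use \textbf{G2} for $k\ge2$ and the definition of $\cT$ for $k=1$, and get $C_*=\max\{B_\nu C_2^{\nu-\alpha},1/\Gamma(1+\alpha)\}$.

First let $\nu\le\alpha$. Denote the bracket in \eqref{eq:gronwall} by $R$, and put $Z:=\max_{k\le n}\ee^{-\mu t_k}v^k$. For $s\in I_j$ we have $\chi_jv^j\le Z\ee^{\mu s+1}$. Since $\int_0^t\omega_\alpha(t-s)\ee^{\mu s}\zd s\le\mu^{-\alpha}\ee^{\mu t}$, it follows that
\[
v^k\le\frac{\ee}{6}Z\ee^{\mu t_k}+R,\qquad k\le n .
\]
Thus $Z\le Z/2+R$, which gives \eqref{eq:gronwall}.

Now let $\nu>\alpha$ and put $\tilde v^k:=(v^k-C_*\xi t_k^{\alpha-\nu})_+$. By \eqref{eq:Tpower},
\[
\tilde v^k\le\big(\cT(\Lambda\chi_jv^j+\eta)\big)^k
\le\big(\cT(\Lambda\chi_j\tilde v^j+\Lambda C_*\xi t_j^{-(\nu-\alpha)}+\eta)\big)^k .
\]
This is the hypothesis with $\nu-\alpha$ in place of $\nu$. Induction on $\lceil\nu/\alpha\rceil$ gives $\tilde v^n\le C(\xi t_n^{2\alpha-\nu}+\eta)$, and the claim follows.
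\end{proof}

\section{Maximum principle preserving schemes of any order}
Set
\[
g(z):=2z-f(z)=3z-z^3,\qquad G(z):=z^2-F(z),\qquad\text{so that } G'=g .
\]
Equation \eqref{eq:pde} then reads $\partial_t^\alpha u+(2-\varepsilon^2\Delta)u=g(u)$. On $[-1,1]$ we have $|g|\le2$, $0\le g'\le3$ and $|g''|\le6$.

\subsection{Bounded approximations with an exact chain rule}
We work with scalar functions on $[0,1]$, with supremum norm $|\cdot|_\infty$. Let $\PP_j$ denote the polynomials of degree at most $j$, and let $\BB:=\{v\in C[0,1]:|v|_\infty\le1\}$. We look for a map $\cG_q:\BB\to\PP_{q-1}$ with four properties.
\begin{itemize}
\item[\textbf{P1}.] (Bound) $|\cG_q[v]|_\infty\le2$.
\item[\textbf{P2}.] (Chain rule) $\int_0^1\cG_q[v]\,v'\zd s=G(v(1))-G(v(0))$ if $v$ is absolutely continuous.
\item[\textbf{P3}.] (Stability) $|\cG_q[v_1]-\cG_q[v_2]|_\infty\le\Lambda_q\big(|v_1-v_2|_\infty+|v_1(0)-v_2(0)|\big)$.
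\item[\textbf{P4}.] (Accuracy) If $v\in\BB\cap C^q[0,1]$ and $|v^{(i)}|_\infty\le Ay^i$ for $1\le i\le q$, with $A,y\ge0$, then $|\cG_q[v]-g(v)|_\infty\le C_q(A+A^3)y^q$.
\end{itemize}
For $v\in\BB$ write $a:=v(0)$, $b:=v(1)$ and $d:=b-a$. The averaged vector field \cite{MQR} is the constant
\begin{equation}\label{eq:G1}
\cG_1[v]:=\bar g:=\int_0^1g(a+sd)\zd s=\frac{a+b}{4}(6-a^2-b^2).
\end{equation}
It satisfies \textbf{P1}, \textbf{P2} and \textbf{P3} with $\Lambda_1=3/2$.

For second order, put $\bar v:=\int_0^1v\zd s$ and $r:=\max\{|\bar v-a|,|\bar v-b|\}$, and define
\begin{equation}\label{eq:G2}
\cG_2[v]:=\bar g+c\,\zeta,\qquad \zeta(s):=\bar v-sa-(1-s)b,\qquad c:=\big(g'(a)-12r\big)_+ .
\end{equation}
The function $\zeta$ is orthogonal to $v'$, so the chain rule holds for any slope $c$. We use this freedom to obtain the bound.

\begin{lemma}\label{lem:G2}
The map $\cG_2$ satisfies \textbf{\emph{P1}}--\textbf{\emph{P4}} with $\Lambda_2=15/2$.
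\end{lemma}
\begin{proof}
Note that $r=|\zeta|_\infty$ and $|d|\le2r$. Let $w(s):=\frac{a+b}2+\zeta(s)=\bar v+(s-\frac12)d$.

\textbf{P1}. We may assume $c>0$. Then $4r<1-a^2\le2(1-|a|)$, so $J:=[a-2r,a+2r]$ lies in $[-1,1]$. The interval $J$ contains $a$, $b$ and all values of $w$. On $J$ we have $g'\ge g'(a)-12r=c$, so $g(z)-cz$ is nondecreasing there. In
\[
\cG_2[v](s)=\int_0^1\big[g(a+\xi d)-c\,(a+\xi d)\big]\zd\xi+c\,w(s)
\]
we bound both terms by their values at the ends of $J$. This gives
\[
-2\le g(a-2r)\le\cG_2[v](s)\le g(a+2r)\le2 .
\]

\textbf{P2}. Integration by parts gives $\int_0^1\zeta v'\zd s=(\bar v-a)b-(\bar v-b)a-d\,\bar v=0$. Also, $\bar g\,d=G(b)-G(a)$.

\textbf{P3}. Let subscripts refer to $v_1,v_2\in\BB$, labelled so that $r_1\le r_2$. We have $|r_1-r_2|\le|\zeta_1-\zeta_2|_\infty\le2|v_1-v_2|_\infty$. Put $\tilde c:=(g'(a_1)-12r_2)_+\le c_1$. If $c_1>0$, then
\[
|c_1\zeta_1-\tilde c\,\zeta_2|_\infty\le\tilde c\,|\zeta_1-\zeta_2|_\infty+(c_1-\tilde c)r_1
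\le(c_1+12r_1)|\zeta_1-\zeta_2|_\infty\le6|v_1-v_2|_\infty,
\]
because $c_1+12r_1=g'(a_1)\le3$. If $c_1=0$, the left side vanishes. Next, $\tilde c=c_2=0$ when $r_2\ge1/4$, so in all cases
\[
|\tilde c-c_2|\,r_2\le\tfrac14|g'(a_1)-g'(a_2)|\le\tfrac32|a_1-a_2| .
\]
Adding the bound for $\cG_1$ yields $|\cG_2[v_1]-\cG_2[v_2]|_\infty\le\frac{15}2|v_1-v_2|_\infty+3|a_1-a_2|$.

\textbf{P4}. The quantities $r$, $|d|$ and $|v-a|_\infty$ are at most $Ay$. Taylor's formula and the definition of $c$ give
\begin{gather*}
|g(v)-g(a)-g'(a)(v-a)|_\infty\le3A^2y^2,\qquad |\bar g-g(a)-g'(a)d/2|\le A^2y^2,\\
|(c-g'(a))\zeta|_\infty\le12A^2y^2 .
\end{gather*}
The function $v-w$ is the linear interpolation error of $v$ minus the mean of that error, so $|v-w|_\infty\le|v''|_\infty/4$. Since $d/2+\zeta=w-a$, we obtain $|\cG_2[v]-g(v)|_\infty\le(16A^2+\frac34A)y^2$.
\end{proof}

Now let $q\ge3$. Let $\ell_j$ be the Legendre polynomials on $[0,1]$, normalized so that $\ell_j(1)=|\ell_j|_\infty=1$ and $\int_0^1\ell_j^2\zd s=1/(2j+1)$. Let $\mathcal P$ be the $L^2(0,1)$ projection onto $\PP_{q-1}$. Expansion in the $\ell_j$ and the Cauchy-Schwarz inequality give
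\begin{equation}\label{eq:inverse}
|\mathcal P\phi|_\infty\le q\|\phi\|_{L^2(0,1)}\le q|\phi|_\infty .
\end{equation}
For $v\in C[0,1]$, define $w\in\PP_q$ by
\begin{equation}\label{eq:w}
w(0)=a,\qquad w'=\sum_{j=0}^{q-1}(2j+1)d_j\ell_j,\qquad d_j:=b\,\ell_j(1)-a\,\ell_j(0)-\int_0^1v\,\ell_j'\zd s .
\end{equation}
Then $w(1)=b$, and $w'=\mathcal Pv'$ if $v$ is absolutely continuous. The map $v\mapsto w$ is linear and bounded, and it reproduces $\PP_q$. For $v\in\BB$ put $\varrho:=\|w'\|_{L^2(0,1)}$, $\beta:=1/(8q^4)$ and
\begin{align*}
\hat g&:=\mathcal P\big(g(w)\big),&\delta&:=\big(|\hat g|_\infty-2\big)_+,\\
\check g&:=\bar g\,(1-\beta\psi),\quad\psi:=\varrho^2-d\,w',&m&:=\tfrac12(2-|\bar g|)+\beta\varrho^2 .
\end{align*}
The polynomial $\hat g$ is the one used in energy-preserving collocation \cite{Hai}. It is accurate, but exceeds the bound by $\delta$. The polynomial $\check g$ is designed to obey the same chain rule and to stay inside the bound by the margin $m$. We define
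\begin{equation}\label{eq:Gq}
\cG_q[v]:=(1-\vartheta)\hat g+\vartheta\check g,\qquad\vartheta:=\frac{\delta}{m+\delta}\quad(\vartheta:=0\text{ if }m+\delta=0).
\end{equation}
The key fact is that the margin also controls the distance between the two polynomials.

\begin{lemma}\label{lem:margin}
There is a constant $K_q$, depending only on $q$, such that for all $v\in\BB$,
\[
|\check g|_\infty\le2-m\qquad\text{and}\qquad|\hat g-\check g|_\infty\le K_qm .
\]
\end{lemma}
\begin{proof}
For $j\ge1$ the polynomial $\ell_j$ has at most $j$ monotone pieces, so $\int_0^1|\ell_j'|\zd s\le2j$. Hence $|d_j|\le2q$ for $0\le j<q$. With \eqref{eq:inverse} we get
\[
|d|\le\varrho\le2q^2,\qquad|w'|_\infty\le q\varrho,\qquad|w|_\infty\le1+2q^2 .
\]
As $|d|\le2$, it follows that $\beta\varrho^2\le\frac12$, $\beta|\psi|_\infty\le1$ and $|\psi|_\infty\le(1+q)\varrho^2$.

Let $m_0:=2-|\bar g|$. Since $g$ is odd and increasing on $[-1,1]$,
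\[
|\bar g|\le\int_0^1g(1-s|d|)\zd s=2-d^2+\tfrac14|d|^3\le2-\tfrac12d^2 .
\]
Thus $d^2\le2m_0$, and
\[
\psi\ge\varrho^2-q|d|\varrho\ge\tfrac12\varrho^2-\tfrac12q^2d^2\ge\tfrac12\varrho^2-q^2m_0 .
\]
Because $1-\beta\psi\ge0$, this gives the first claim:
\[
|\check g|_\infty\le(2-m_0)\big(1-\tfrac12\beta\varrho^2+\beta q^2m_0\big)
\le2-m_0-\beta\varrho^2+\big(\tfrac12\beta\varrho^2+2\beta q^2\big)m_0\le2-m .
\]

For the second claim, write $\bar g=g(z)$ with $z$ between $a$ and $b$. Then $z$ is a value of $w$, so $|w-z|_\infty\le\varrho$. We have $m_0=(1-|z|)^2(2+|z|)$, and therefore
\[
g'(z)^2=9(1-|z|)^2(1+|z|)^2\le12m_0 .
\]
The identity $g(w)-g(z)=g'(z)(w-z)-(w+2z)(w-z)^2$ now shows that
\[
|g(w)-\bar g|_\infty\le\sqrt{12m_0}\,\varrho+(2q^2+3)\varrho^2\le3m_0+(2q^2+4)\varrho^2 .
\]
By \eqref{eq:inverse}, $|\hat g-\bar g|_\infty$ is at most $q$ times this bound. Also $|\check g-\bar g|_\infty\le2\beta(1+q)\varrho^2$. Since $m_0\le2m$ and $\varrho^2\le m/\beta$, the claim follows.
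\end{proof}

\begin{lemma}\label{lem:Gq}
For $q\ge3$, the map \eqref{eq:Gq} satisfies \textbf{\emph{P1}}--\textbf{\emph{P4}} with a constant $\Lambda_q\ge15/2$ that depends only on $q$.
\end{lemma}
\begin{proof}
\textbf{P1}. By Lemma~\ref{lem:margin}, $|\cG_q[v]|_\infty\le(1-\vartheta)(2+\delta)+\vartheta(2-m)=2$.

\textbf{P2}. The functions $\hat g$, $\check g$ and $w'=\mathcal Pv'$ belong to $\PP_{q-1}$. Hence
\begin{align*}
\int_0^1\hat g\,v'\zd s&=\int_0^1\hat g\,w'\zd s=\int_0^1g(w)w'\zd s=G(b)-G(a),\\
\int_0^1\check g\,v'\zd s&=\int_0^1\check g\,w'\zd s=\bar g\,\big(d-\beta(\varrho^2d-d\varrho^2)\big)=G(b)-G(a).
\end{align*}
The weight $\vartheta$ does not depend on $s$, so \textbf{P2} follows.

\textbf{P3}. The quantities $\bar g$, $\varrho^2$, $\hat g$ and $\check g$ depend polynomially on the bounded linear functionals $a,d_0,\dots,d_{q-1}$. Therefore $\hat g$, $D:=\hat g-\check g$, $m$ and $\delta$ are Lipschitz functions of $v\in\BB$, with constants depending only on $q$. Since $\cG_q=\hat g-\vartheta D$, it remains to treat $\vartheta D$. Label $v_1,v_2$ so that $m_1+\delta_1\ge m_2+\delta_2$, and write
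\[
\vartheta_1D_1-\vartheta_2D_2=\vartheta_1(D_1-D_2)+(\vartheta_1-\vartheta_2)D_2 .
\]
If $m_2=0$, then $D_2=0$ by Lemma~\ref{lem:margin}. Otherwise the same lemma gives
\[
|\vartheta_1-\vartheta_2|\,|D_2|_\infty
\le\frac{|m_2(\delta_1-\delta_2)-\delta_2(m_1-m_2)|}{(m_1+\delta_1)(m_2+\delta_2)}\,K_qm_2
\le K_q\max\{|\delta_1-\delta_2|,|m_1-m_2|\}.
\]
This proves \textbf{P3}. We enlarge $\Lambda_q$ to $15/2$ if necessary.

\textbf{P4}. Since $|g(v)|_\infty\le2$, we have $\delta\le|\hat g-g(v)|_\infty$. Lemma~\ref{lem:margin} gives $|\vartheta D|_\infty\le K_q\delta$, so
\[
|\cG_q[v]-g(v)|_\infty\le(1+K_q)|\hat g-g(v)|_\infty .
\]
Comparing $v$ and $g(v)$ with their Taylor polynomials of degree $q-1$, we find
\[
|\hat g-g(v)|_\infty\le q|g(w)-g(v)|_\infty+|\mathcal P(g(v))-g(v)|_\infty
\le C_q\big(|v^{(q)}|_\infty+|(g\circ v)^{(q)}|_\infty\big).
\]
By the Leibniz rule and $|v|_\infty\le1$, the right side is at most $C_q(A+A^3)y^q$.
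\end{proof}

\subsection{The fully discrete schemes}
Fix $q\ge2$. So that the scheme makes sense before any bound is known, we set $\cG_j[v]:=\cG_j[v/|v|_\infty]$ when $|v|_\infty>1$. Theorem~\ref{thm:mp} shows that this extension is never used. For $y:[0,T]\to\VV$ write $y_{[n]}(s):=y(t_{n-1}+s\tau_n)$, $0\le s\le1$. The maps $\cG_j$ act on $y_{[n]}$ separately at each grid point.

Let $u^0\in\VV$ be the restriction of $u_0$ to the grid. The scheme of order $q$ seeks a piecewise polynomial $p$ and a continuous function $u_h$ such that
\begin{align}
&\partial_t^\alpha u_h+\cL_hu_h=p,\qquad u_h(0)=u^0,\label{eq:scheme1}\\
&p_{[n]}=\lambda_n\cG_q\big[(u_h)_{[n]}\big]+(1-\lambda_n)\cG_1\big[(u_h)_{[n]}\big]\quad\text{on }(0,1),\qquad1\le n\le N .\label{eq:scheme2}
\end{align}
We put $u^n:=u_h(t_n)$. By \eqref{eq:jumps}, step $n$ is a finite system for $q$ grid functions; see Section~\ref{sec:impl}. The weights may be any numbers with
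\begin{equation}\label{eq:lambda}
\lambda_n^*\le\lambda_n\le1,\qquad
\lambda_n^*:=\min\Big\{1,\frac{9-15\kappa_n}{(10\Lambda_q-15)\kappa_n}\Big\},\qquad\kappa_n:=\kappa(\tau_n).
\end{equation}
Note that $\lambda_n^*>0$ by \eqref{eq:kappa}, and that $\lambda_n^*=1$ exactly when $\Lambda_q\kappa_n\le9/10$. The weights serve only to guarantee uniqueness and convergence of the iteration on long steps. All other results also hold for $\lambda_n\equiv1$.

\begin{lemma}\label{lem:solv}
Let $\|u^0\|_\infty\le1$. On any time mesh and for any $h$, the scheme \eqref{eq:scheme1}--\eqref{eq:lambda} has a solution. If $\lambda_n=\lambda_n^*$ for all $n$, the solution is unique, and at each step the fixed-point iteration contracts in the maximum norm with factor at most $9/10$.
\end{lemma}
\begin{proof}
Suppose that $p$ is known on $(0,t_{n-1})$ and bounded by $2$. Let $\mathcal C$ be the compact convex set of $\VV$-valued polynomials on $I_n$ that have degree less than $q$ and are bounded by $2$. For $\phi\in\mathcal C$, let $y_\phi$ be given by \eqref{eq:duhamel} with $y^0=u^0$ and with $p$ continued by $\phi$. Let $\Psi\phi$ be the right side of \eqref{eq:scheme2} evaluated at $y_\phi$ and rescaled to $I_n$. By \textbf{P1}, the solutions of step $n$ are exactly the fixed points of $\Psi:\mathcal C\to\mathcal C$.

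Lemma~\ref{lem:linear} gives $\|y_\phi(t)\|_\infty\le1$ and
\[
\max_{I_n}\|y_{\phi_1}-y_{\phi_2}\|_\infty\le\kappa_n\max_{I_n}\|\phi_1-\phi_2\|_\infty .
\]
The value $y_\phi(t_{n-1})$ does not depend on $\phi$. By \textbf{P3}, $\Psi$ is therefore Lipschitz with constant $\kappa_n\big(\lambda_n\Lambda_q+\frac32(1-\lambda_n)\big)$. Brouwer's theorem gives a fixed point. For $\lambda_n=\lambda_n^*$ the constant is at most $9/10$, and Banach's theorem applies.
\end{proof}

For $q=2$ the weight is $\lambda_n^*=\min\{1,(3-5\kappa_n)/(20\kappa_n)\}$. It equals $1$ on every mesh admitted by the convergence theorem of \cite{LTZ20}. Indeed, that theorem assumes $\tau^\alpha\le1/(11\Gamma(2-\alpha))$, and $\Gamma(1+\alpha)\Gamma(2-\alpha)\ge\pi/4$ by log-convexity, so $\kappa_n\le4/(11\pi)<3/25$.

\subsection{Discrete maximum principle}
\begin{theorem}\label{thm:mp}
Let $q\ge2$ and $\|u^0\|_\infty\le1$. On any time mesh and for any $h,\varepsilon>0$, every solution of \eqref{eq:scheme1}--\eqref{eq:lambda} satisfies
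\[
\|u_h(t)\|_\infty\le1\qquad\text{for all }0\le t\le T .
\]
The same bound holds for every iterate $y_\phi$ of the fixed-point iteration in Lemma~\ref{lem:solv}.
\end{theorem}
\begin{proof}
By \textbf{P1} and \eqref{eq:scheme2}, the source is a convex combination of two functions bounded by $2$. Lemma~\ref{lem:linear} gives the claim. The sources of the iterates lie in $\mathcal C$, so the same argument applies to them.
\end{proof}

No such theorem holds for the scheme of \cite{LTZ20}. With $\theta=\alpha/2$, its first step is
\begin{equation}\label{eq:alikhanov}
\frac{\omega_{2-\alpha}(1-\theta)}{\tau_1^\alpha}(u^1-u^0)
=\varepsilon^2D_h\big((1-\theta)u^1+\theta u^0\big)-(1-\theta)f(u^1)-\theta f(u^0).
\end{equation}
Put $B:=\omega_{2-\alpha}(1-\theta)/((1-\theta)\tau_1^\alpha)$. The solvability condition of \cite{LTZ20} for this step is $B\ge1$. In that range, the $h$-dependent condition in \eqref{eq:LTZ} is necessary for $\tau_1$ up to a factor depending only on $\alpha$.

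\begin{proposition}\label{prop:cfl}
Let $M\ge3/\theta$ and $1\le B\le\theta^2\varepsilon^2/(4h^2)$. Let $u^0=-1$ at one grid point $\mathbf{x}_*$ and $u^0=1$ elsewhere. Then the solution of \eqref{eq:alikhanov} exceeds $1$ at some grid point.
\end{proposition}
\begin{proof}
Put $z^k:=1-u^k$ and $y:=(1-\theta)z^1+\theta z^0$, and suppose that $z^1\ge0$. We have $f(u^0)=0$, and $f(1-z)=z(z-1)(2-z)\le z/4$ for $z\ge0$. With $B':=B-\frac14\ge\frac34B$, equation \eqref{eq:alikhanov} gives $(B'-\varepsilon^2D_h)y\le Bz^0$.

The inverse of $B'-\varepsilon^2D_h$ is nonnegative, and by periodicity each of its diagonal entries is the mean of its eigenvalues. The eigenvalues of $-D_h$ are $4h^{-2}(\sin^2(\pi j/M)+\sin^2(\pi k/M))$, which are at least $16j^2/(hM)^2$ for $|j|\le M/2$. With $\rho:=\varepsilon^2/h^2$ we obtain
\[
\theta\le\frac{y(\mathbf{x}_*)}2\le\frac BM\sum_{|j|\le M/2}\frac1{B'+16\rho j^2/M^2}
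\le\frac B{MB'}+\frac{\pi B}{4\sqrt{B'\rho}}
\le\frac4{3M}+\sqrt{\frac B\rho}\le\frac{4\theta}9+\frac\theta2 ,
\]
which is a contradiction.
\end{proof}

\subsection{Discrete energy laws}
We need an inequality that is known for smoother functions \cite{AAK} and underlies \eqref{eq:varlaw}. We prove it because our functions have jumps.

\begin{lemma}\label{lem:RL}
Let $v:[0,T]\to\mathbb R$ be piecewise absolutely continuous with finitely many jumps. Then $\cI^\alpha v$ and $\cI^\alpha(v^2)$ are absolutely continuous, and
\[
2v\,(\cI^\alpha v)'\ge\big(\cI^\alpha(v^2)\big)'+\omega_\alpha v^2\qquad\text{almost everywhere.}
\]
\end{lemma}
\begin{proof}
Take $v$ right-continuous and zero on $(-\infty,0)$. By Fubini's theorem, $\cI^\alpha v$ is absolutely continuous with derivative $\int_{[0,t)}\omega_\alpha(t-s)\zd v(s)$, and this integral converges absolutely for almost every $t$. The same holds for $v^2$. Fix such a $t$ at which $v$ is continuous, and let $\phi(s):=(v(t)-v(s))^2$. Then $\phi(0^-)=v(t)^2$ and $\phi(t^-)=0$. Writing $\omega_\alpha(t-s)=\omega_\alpha(t)+\int_0^s|\omega_\alpha'(t-r)|\zd r$ and using Fubini's theorem again, we find
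\begin{align*}
2v(t)(\cI^\alpha v)'(t)-\big(\cI^\alpha(v^2)\big)'(t)
&=-\int_{[0,t)}\omega_\alpha(t-s)\zd\phi(s)\\
&=\omega_\alpha(t)v(t)^2+\int_0^t|\omega_\alpha'(t-r)|\phi(r)\zd r .
\end{align*}
The last integral is nonnegative.
\end{proof}

Let $v_h:=p-\cL_hu_h=\partial_t^\alpha u_h$. The discrete original and variational energies are
\[
E_h[v]:=-\frac{\varepsilon^2}2\langle D_hv,v\rangle+\langle F(v),1\rangle,\qquad
\mathcal E^n:=E_h[u^n]+\frac12\big(\cI^\alpha\|v_h\|^2\big)(t_n).
\]

\begin{theorem}\label{thm:energy}
Let $q\ge2$ and $\|u^0\|_\infty\le1$. On any time mesh and for any $h,\varepsilon>0$, every solution of \eqref{eq:scheme1}--\eqref{eq:lambda} satisfies, for $1\le n\le N$,
\begin{gather}
E_h[u^n]-E_h[u^{n-1}]=-\int_{I_n}\langle\partial_t^\alpha u_h,u_h'\rangle\zd t,\label{eq:identity}\\
\mathcal E^n+\frac12\int_{I_n}\omega_\alpha(t)\|v_h(t)\|^2\zd t\le\mathcal E^{n-1}.\label{eq:dissipation}
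\end{gather}
In particular, $E_h[u^n]\le E_h[u^0]$.
\end{theorem}
\begin{proof}
By \eqref{eq:jumps} and Theorem~\ref{thm:mp}, $u_h$ is absolutely continuous and bounded by $1$. Both $\cG_q$ and $\cG_1$ satisfy \textbf{P2}, so
\[
\int_{I_n}\langle p,u_h'\rangle\zd t=\langle G(u^n)-G(u^{n-1}),1\rangle .
\]
Since $E_h[v]=\frac12\langle\cL_hv,v\rangle-\langle G(v),1\rangle$, the left side of \eqref{eq:identity} equals $\int_{I_n}\langle\cL_hu_h-p,u_h'\rangle\zd t$. This proves \eqref{eq:identity}.

Next, $u_h'=(\cI^\alpha v_h)'$ and $v_h$ is piecewise absolutely continuous. Applying Lemma~\ref{lem:RL} at each grid point and integrating over $I_n$ turns \eqref{eq:identity} into \eqref{eq:dissipation}. Finally, $E_h[u^n]\le\mathcal E^n\le\mathcal E^0=E_h[u^0]$.
\end{proof}

\section{Consistency error and convergence analysis}
Let $U(t)\in\VV$ be the restriction of $u(t)$ to the grid. The fractional derivative is treated exactly, so the only temporal consistency error is that of the nonlinear term. It is local to each step.

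\begin{lemma}\label{lem:consistency}
Assume \eqref{eq:reg}. On any time mesh and at every grid point,
\[
\big|\cG_q[U_{[k]}]-g(U_{[k]})\big|_\infty\le Ct_k^{\sigma-q}\tau_k^q,\qquad1\le k\le N .
\]
\end{lemma}
\begin{proof}
Let $v\in\BB$ be the value of $U_{[k]}$ at the grid point. If $\tau_k\le t_k/2$, then $t\ge t_k/2$ on $I_k$, and \textbf{P4} applies with $A=C_u(t_k/2)^\sigma$ and $y=2\tau_k/t_k$.

If $\tau_k>t_k/2$, we compare $v$ with the constant $a=v(0)$. We have $\cG_q[a]=g(a)$ by \textbf{P4}, and $|v-a|_\infty\le C_ut_k^\sigma/\sigma$ by \eqref{eq:reg}. Then \textbf{P3} gives
\[
|\cG_q[v]-g(v)|_\infty\le(\Lambda_q+3)C_ut_k^\sigma/\sigma\le Ct_k^\sigma(2\tau_k/t_k)^q .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:conv}
Let $q\ge2$ and $|u_0|\le1$, and assume \eqref{eq:reg}. Let $u_h$ be any solution of \eqref{eq:scheme1}--\eqref{eq:lambda}. On any time mesh, for any $h$ and any $\nu\in[0,\alpha]$,
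\begin{equation}\label{eq:error}
\max_{t\in I_n}\|U(t)-u_h(t)\|_\infty
\le C\Big(t_n^{\alpha-\nu}\max_{1\le k\le n}t_k^{\sigma+\nu-q}\tau_k^q+h^2\Big),\qquad1\le n\le N .
\end{equation}
Under \textbf{\emph{G2}}, this also holds for $\nu\in(\alpha,1)$. Under \textbf{\emph{G1}}, the maximum on the right is at most $C\tau^{\min\{\gamma(\sigma+\nu),q\}}$. In particular, \textbf{\emph{G1}} alone gives
\begin{equation}\label{eq:rate}
\max_{0\le t\le T}\|U(t)-u_h(t)\|_\infty\le C\big(\tau^{\min\{\gamma(\sigma+\alpha),q\}}+h^2\big).
\end{equation}
\end{theorem}
\begin{proof}
The exact solution satisfies $\partial_t^\alpha U+\cL_hU=g(U)+R_s$, where $R_s:=\varepsilon^2(\Delta u-D_hU)$ and $\|R_s\|_\infty\le Ch^2$. By \eqref{eq:duhamel} and Lemma~\ref{lem:linear},
\begin{equation}\label{eq:erroreq}
\|U(t)-u_h(t)\|_\infty\le\int_0^t\omega_\alpha(t-s)\big(\|g(U(s))-p(s)\|_\infty+Ch^2\big)\zd s .
\end{equation}
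Let $e^k:=\max_{I_k}\|U-u_h\|_\infty$. Take $\mu$ and $\chi_k$ from Lemma~\ref{lem:gronwall} with $\Lambda=2\Lambda_q$. We estimate the integrand on short and long steps separately.

If $\mu\tau_k\le1$, then \eqref{eq:kappa} gives $\Lambda_q\kappa_k\le1/(12\Gamma(1+\alpha))<9/10$, so $\lambda_k=1$. Both $U$ and $u_h$ are bounded by $1$, the latter by Theorem~\ref{thm:mp}. Hence \textbf{P3} and Lemma~\ref{lem:consistency} yield
\[
\|g(U)-p\|_\infty\le2\Lambda_qe^k+Ct_k^{\sigma-q}\tau_k^q\qquad\text{on }(t_{k-1},t_k).
\]
If $\mu\tau_k>1$, then \textbf{P1} alone yields
\[
\|g(U)-p\|_\infty\le4\le4(\mu\tau_k)^q\le4\mu^qT^{q-\sigma}t_k^{\sigma-q}\tau_k^q\qquad\text{on }(t_{k-1},t_k).
\]
Inserting these bounds in \eqref{eq:erroreq} shows that $e^k\le(\cT\phi)^k$ for $k\le n$, where
\[
\phi^j=2\Lambda_q\chi_je^j+\xi t_j^{-\nu}+Ch^2,\qquad\xi=C\max_{1\le k\le n}t_k^{\sigma+\nu-q}\tau_k^q .
\]
Lemma~\ref{lem:gronwall} now gives \eqref{eq:error} in both ranges of $\nu$.

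Finally, assume \textbf{G1} and let $r:=\min\{\gamma(\sigma+\nu),q\}$. Since $\tau_k\le t_k$,
\[
t_k^{\sigma+\nu}(\tau_k/t_k)^q\le t_k^{\sigma+\nu}(\tau_k/t_k)^r\le C_1^r\,t_k^{\sigma+\nu-r/\gamma}\tau^r\le C\tau^r .
\]
The choice $\nu=\alpha$ gives \eqref{eq:rate}.
\end{proof}

Two other choices of $\nu$ are useful. For $\nu=0$, formula \eqref{eq:gronwall} shows that the constant stays bounded as $\alpha\to1$, provided $C_u$ and $1/\sigma$ do. This extends the $\alpha$-robust rate of \cite{ZZF} to $\min\{\gamma\sigma,q\}$. For $\nu$ close to $1$ we obtain a pointwise-in-time bound of the kind studied in \cite{KM}: under \textbf{G1} and \textbf{G2}, the order at a fixed positive time is $q$ as soon as $\gamma>q/(1+\sigma)$.

It remains to check that \eqref{eq:reg} holds for large $q$. We use Angenent's parameter trick \cite{Ang}; see \cite{DYZ} for related regularity results.

\begin{lemma}\label{lem:regularity}
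Let $u_0$ be periodic and of class $C^4$, with $|u_0|\le1$. Then the solution of \eqref{eq:pde}--\eqref{eq:ic} satisfies $|u|\le1$ and \eqref{eq:reg} with $\sigma=\alpha$, for every $q$.
\end{lemma}
\begin{proof}
Let $Y$ be the space of continuous periodic functions, $X:=C([0,T];Y)$ and $\cL:=2-\varepsilon^2\Delta$. The operator $\ee^{-s\cL}$ is $\ee^{-2s}$ times convolution with a Gaussian. Hence $\|\ee^{-s\cL}\|\le\ee^{-2s}$ on $Y$, and each $(s\partial_s)^j\ee^{-s\cL}$ is bounded uniformly in $s>0$. In this proof, $S$ and $K$ are defined by \eqref{eq:subord} with $\cL$ in place of $\cL_h$. The bounds of Lemma~\ref{lem:linear} remain valid, and differentiation of \eqref{eq:subord} gives
\begin{equation}\label{eq:Kder}
\|t^jK^{(j)}(t)\|_{Y\to Y}\le C(j,\alpha)\,t^{\alpha-1},\qquad j\ge0 .
\end{equation}

Consider the equation
\begin{equation}\label{eq:mild}
u=Su_0+K*g(u).
\end{equation}
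In the norm $\sup_t\ee^{-\mu t}\|\cdot\|_Y$, convolution with $K$ has norm at most $\mu^{-\alpha}$. Taking $\mu$ large has three consequences. First, the right side of \eqref{eq:mild} is a contraction of the set $\{|u|\le1\}$, so there is a solution with $|u|\le1$ on every time interval. Second, for any data in $Y$ there is at most one continuous solution. Third, the linearization $z\mapsto z-K*(g'(u)z)$ is invertible on $X$.

By the implicit function theorem, the solution in $X$ depends smoothly on the data near $u_0$. The map $\mathbf{y}\mapsto u_0(\cdot+\mathbf{y})$ is $C^4$ into $Y$, and \eqref{eq:mild} is invariant under translations. So $\mathbf{y}\mapsto u(\cdot+\mathbf{y},\cdot)$ is $C^4$ into $X$ near $\mathbf{y}=0$, that is, $u\in C([0,T];C^4)$. Comparison of Fourier coefficients now shows that \eqref{eq:mild} is equivalent to \eqref{eq:pde}--\eqref{eq:ic}, and that $Su_0=u_0-K*\cL u_0$.

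For $\rho$ near $1$, let $z_\rho(t):=u(\rho t)-u_0$ and $K_\rho(t):=\rho K(\rho t)$. Then $z_\rho$ is the unique solution in $X$ of
\begin{equation}\label{eq:scaled}
z_\rho=K_\rho*\big(g(u_0+z_\rho)-\cL u_0\big).
\end{equation}
Let $X_\alpha\subset X$ be the space with norm $\sup_{t>0}t^{-\alpha}\|\cdot\|_Y$. By \eqref{eq:Kder}, every $\rho$-derivative of $K_\rho(t)$ is $O(t^{\alpha-1})$. Thus convolution with $K_\rho$ depends smoothly on $\rho$ as an operator from $X$ to $X_\alpha$. The implicit function theorem shows that $\rho\mapsto z_\rho$ is smooth into $X$, and \eqref{eq:scaled} then shows that it is smooth into $X_\alpha$. Its $i$-th derivative at $\rho=1$ is $t^i\partial_t^iu$. Therefore $\|\partial_t^iu(t)\|_Y\le Ct^{\alpha-i}$ for each $i\ge1$.
\end{proof}

Theorem~\ref{thm:conv} and Lemma~\ref{lem:regularity} give an estimate with hypotheses on the data only.

\begin{corollary}
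Let $q\ge2$, let $u_0$ be periodic and of class $C^4$ with $|u_0|\le1$, and let $t_k=T(k/N)^\gamma$ with $\gamma\ge1$. For all $N$ and $h$, every solution of \eqref{eq:scheme1}--\eqref{eq:lambda} satisfies
\[
\max_{0\le t\le T}\|U(t)-u_h(t)\|_\infty\le C\big(N^{-\min\{2\gamma\alpha,q\}}+h^2\big).
\]
\end{corollary}

\section{Numerical implementation}\label{sec:impl}
We write out the algebraic system of one step. No numerical experiments are reported in this paper.

\subsection{The second-order scheme}
Let $H(t)$ be given by \eqref{eq:jumps} with $y^0=u^0$ and with the known source continued by zero after $t_{n-1}$. Let $\bar H$ and $\bar u$ be the means of $H$ and $u_h$ over $I_n$. Write $p_{[n]}(s)=p_0+p_1s$ and $\varphi_j:=\tau_n^\alpha E_{\alpha,\alpha+j}(-\tau_n^\alpha\cL_h)$. For $q=2$, step $n$ is
\begin{align*}
u^n&=H(t_n)+\varphi_1p_0+\varphi_2p_1,&\bar u&=\bar H+\varphi_2p_0+\varphi_3p_1,\\
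p_0&=\bar g+\lambda_nc\,(\bar u-u^n),&p_1&=\lambda_nc\,(u^n-u^{n-1}).
\end{align*}
Here $\bar g$ and $c$ are evaluated pointwise from \eqref{eq:G1}--\eqref{eq:G2} with $(a,b,\bar v)=(u^{n-1},u^n,\bar u)$. Alternating between the two lines, starting from $p_0=g(u^{n-1})$ and $p_1=0$, is the iteration of Lemma~\ref{lem:solv}.

\subsection{Higher orders and cost}
By \eqref{eq:w}, the map $\cG_q$ uses only the end values of $u_h$ on $I_n$ and its moments of order at most $q-2$. These follow from \eqref{eq:jumps} and Taylor's formula: for $k\le n-1$,
\[
\int_{I_n}\frac{(t_n-t)^i}{i!}\Phi_j(t-t_k)\zd t
=\Phi_{i+j+1}(t_n-t_k)-\sum_{l=0}^i\frac{\tau_n^l}{l!}\Phi_{i+j+1-l}(t_{n-1}-t_k).
\]
The projection $\hat g$ is computed exactly by Gauss quadrature with $2q$ nodes, and $\delta$ requires the extrema of a polynomial of degree $q-1$. All matrices are diagonal in the discrete Fourier basis. For fixed $q$, one iteration therefore needs a fixed number of fast Fourier transforms and pointwise operations. Direct summation of the history at step $n$ needs $O(nM^2)$ scalar Mittag--Leffler values. Since Section 3 places no condition on the mesh, its results hold under any adaptive choice of steps.

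\section{Conclusions}
We have constructed schemes of every order for the time-fractional Allen-Cahn equation that are uniquely solvable and preserve the maximum principle and the energy laws on arbitrary meshes. Already at second order, they remove all the restrictions \eqref{eq:LTZ} and raise the proved rate from $\min\{\gamma\sigma,2\}$ to $\min\{\gamma(\sigma+\alpha),2\}$ under weaker regularity assumptions.

Some questions remain. The analysis assumes that the matrix functions and the history are evaluated exactly, so fast history approximations need separate study. For $q\ge3$ the constant $\Lambda_q$ produced by our proof is large, which makes the weight $\lambda_n^*$ conservative and the error constant pessimistic. We also do not know whether a linear scheme of order two or more can have all the properties proved here.

\end{document}
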